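\documentclass[a4paper,onecolumn,11pt,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\usepackage[ruled]{algorithm2e}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}

\begin{document}
\title{The Optimal Trade-off between Fidelity and CNOT Count in Quantum State Preparation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangling gates are the main source of error on most quantum processors, so states are often
prepared only approximately, with a short sequence of CNOT gates and tunable single-qubit gates.
We determine the asymptotically best possible performance of such circuits, including the leading
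constant. To prepare an arbitrary $n$-qubit state with fidelity $F=1-2^{-L}$ and no ancillas,
$(1+o(1))\,2^{n-1}L/(n+L)$ CNOT gates are necessary and sufficient, for $L$ between any inverse
polynomial and any polynomial in $n$. For example, fidelity $0.99$ costs about
$3.32\cdot2^n/n$ gates as $n\to\infty$. On every connected architecture the bound is attained by
one gate sequence that does not depend on the target. The matching lower bound holds for almost
all targets, even with unrestricted connectivity and a sequence optimized for each target.
\end{abstract}
\maketitle

\section{Introduction}
The size of a circuit that can run on noisy hardware is limited mostly by its entangling gates.
State preparation, the first step of many algorithms, is particularly affected, because a generic
state needs exponentially many of them. It is therefore natural to give up some accuracy for a
shorter circuit, and to ask how much fidelity a given number of CNOT gates can provide.

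For exact preparation, counting parameters shows that about $\frac12 2^n$ CNOT gates are needed.
Plesch and Brukner reached $\frac{23}{24}2^n$ for even $n$ by using the Schmidt decomposition
\cite{Plesch}. With the recent unitary synthesis of Kang and Oh, the same method gives the leading
term $\frac{85}{96}2^n$ \cite{Kang}. These counts assume unrestricted connectivity.

Approximate preparation has been studied numerically for a few qubits, by searching over gate
sequences \cite{Ashhab} and with genetic algorithms \cite{Rindell}. Our starting point is the work
of Rieckmann, Scheel and Plato \cite{Rieckmann}, who trained a reinforcement learning agent to
choose the CNOT sequence for a given target and architecture. For Haar-random states of up to five
qubits, it reaches higher fidelities than layered circuits with the same number of CNOT gates.
This leaves open how high the fidelity can be, and how much can be gained for larger systems by
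adapting the sequence or adding connections.

The analytical results known to us concern orders of growth. Knill obtained lower bounds by
discretizing the gates and comparing volumes \cite{Knill}. Rosenthal showed that
$O(2^n\log(1/\epsilon)/n)$ gates suffice for error $\epsilon\ge\exp(-\poly(n))$, and that this
order is optimal for finite gate sets \cite{Rosenthal}. His circuits use exponentially many
ancillas and unrestricted connectivity, and no leading constant is determined.

Here we show that the optimal number of CNOT gates is asymptotically equal to
\begin{equation}\label{EqLaw}
 K_*=2^{n-1}\,\frac{L}{n+L},\qquad L=\log_2\frac1{1-F},
\end{equation}
without ancillas and on any connected architecture. The formula has a simple interpretation.
Describing a random state to fidelity $F$ takes about $2^nL$ bits. Each CNOT gate supports four
angles, and each angle can usefully be specified to $(n+L)/2$ bits. The difficulty is to build a
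circuit that uses all of these bits, although at fixed fidelity it has far fewer angles than the
state has amplitudes.

We first describe the circuit model and collect some standard estimates. We then present the
construction and analyze its components. Finally, we prove the matching upper and lower bounds
and discuss what they imply for gate sequence optimization. All results are analytical and concern
the limit of large $n$.

\section{Approximate Quantum State Preparation}
The task is to map $\ket{0}^{\otimes n}$ to a state $\ket\phi$ with
$\abs{\braket{\psi}{\phi}}^2\ge F$, where $\ket\psi$ is the target. Equivalently, the trace distance
$(1-\abs{\braket{\psi}{\phi}}^2)^{1/2}$ should be at most $2^{-L/2}$. For a Haar-random state in
dimension $d$ and any fixed state,
\begin{equation}\label{EqCap}
 \Pr(\text{trace distance}\le\delta)=\delta^{2d-2},\qquad 0\le\delta\le1 .
\end{equation}
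Throughout, we fix a constant $a>0$, assume $n^{-a}\le L\le n^a$, and take $n$ sufficiently large.
Asymptotic estimates may depend on $a$, but are uniform in $L$, the target and the architecture.
Logarithms of numbers are to base two. For matrices, $\norm{\cdot}$ is the operator norm,
$\norm{\cdot}_F$ is the Frobenius norm, and $\norm{\cdot}_2$ is the Frobenius norm divided by the
square root of the dimension.

\subsection{Gate Set and Connectivity}
An architecture is a connected graph on the $n$ qubits. A \emph{gate sequence} is an ordered list
of CNOT gates on its edges. The sequence \emph{realizes} a unitary if it implements that unitary,
up to a global phase, after suitable single-qubit gates have been inserted. Only CNOT gates are
counted. In particular, a controlled-$Z$ gate (CZ) has cost one.

A \emph{multiplexer} with $v$ controls and $t$ targets is a unitary $\sum_x\dyad{x}\otimes V(x)$,
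where $x\in\{0,1\}^v$ and $V(x)\in SU(2^t)$. We call $V$ its \emph{table}.

Within a connected set of $r$ qubits, any two-qubit gate can be routed with $O(r)$ CNOT gates.
Standard ancilla-free decompositions therefore give the following costs.
\begin{itemize}
\item An arbitrary state of $v$ of the qubits costs $O(n2^v)$ \cite{Bergholm}.
\item An arbitrary phase on one basis state of a subset of the qubits costs $O(n^3)$, and an
 arbitrary multiplexer costs $2^v4^t\poly(n)$ \cite{Barenco}.
\item A Clifford unitary on a connected set of $r$ qubits costs $O(r^3)$ \cite{Aaronson}.
\end{itemize}
In the first two items, the sequence does not depend on the state, phase or table.

\subsection{Parameterized Circuits}\label{SecParam}
Write the single-qubit gates before a CNOT gate in Euler angles. A $z$ rotation on the control and
an $x$ rotation on the target can then be commuted through it. Repeating this shows that a sequence
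of $K$ CNOT gates needs only $4K+3n$ Pauli rotations, with fixed axes and positions.

Suppose that a circuit is cut into two parts, $U''U'$, and that $P$ is a single-qubit Pauli
operator. We say that the circuit \emph{exposes} $H=U'^\dagger PU'$, since inserting $e^{i\theta P}$
at the cut gives $U''U'e^{i\theta H}$. If a circuit multiplies to the identity and exposes
$H_1,\dots,H_r$ in this order, its gate sequence realizes every product
\begin{equation}\label{EqExposed}
 e^{i\theta_rH_r}\cdots e^{i\theta_1H_1}.
\end{equation}

Almost all our gates will act on a small register of $t$ qubits. We set
\[
 t=\lceil(a+4)\log n\rceil,\qquad d=2^t,\qquad G=SU(d),\qquad D=d^2-1,
\]
and write $\mu$ for the Haar probability measure on $G$. The exponential map on $\mathfrak{su}(d)$
is 1-Lipschitz and maps the ball of radius $2\pi$ onto $G$. Its power series gives
\begin{equation}\label{EqExp}
 \norm{e^A-e^{A'}}\ge\tfrac12\norm{A-A'}\qquad\text{if }\norm{A},\norm{A'}\le\tfrac14 .
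\end{equation}
In the $D$-dimensional space $\mathfrak{su}(d)$, the ball of radius $2\pi$ has an $r$-net of at most
$(1+4\pi/r)^D$ points. The ball of radius $1/4$ contains at least $(20r)^{-D}$ points with mutual
distances at least $5r$. Exponentiating these sets shows that
\begin{equation}\label{EqBall}
 (r/14)^D\le\mu\{g:\norm{g-I}\le r\}\le(20r)^D,\qquad 0<r\le1 .
\end{equation}

\section{Method}
Write the target as $\ket\psi=\sum_x\alpha_x\ket x\ket{\psi_x}$, where $\alpha_x\ge0$ and the
$\ket{\psi_x}$ are states of the small register. The amplitudes $\alpha_x$ are few enough to be
prepared exactly at negligible cost. It remains to find a multiplexer with
$V(x)\ket0\approx\ket{\psi_x}$.

We remove its controls in groups. Set
\[
 \sigma=\lceil n^{3/4}\rceil,\qquad S=2^\sigma,\qquad \eta=n^{-1/2},
\]
and split $x=(s,y)$, where $s$ has $\sigma$ bits. Given matrices $W_{s,j}\in G$, define
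\begin{equation}\label{EqWord}
 w_s(g)=W_{s,B}\,g_B\,W_{s,B-1}\cdots W_{s,1}\,g_1\,W_{s,0},\qquad g=(g_1,\dots,g_B)\in G^B .
\end{equation}
We look for tables $g_1(y),\dots,g_B(y)$ such that $w_s(g(y))$ can serve as $V(s,y)$. The
corresponding circuit alternates between multiplexers controlled by $s$, which are cheap because
they are shared by all $y$, and $B$ multiplexers controlled by $y$. For random $W_{s,j}$, fewer than
$S$ tables suffice, provided that they are implemented more accurately. Iterating trades the number
of parameters for their precision. The last tables are implemented exactly, at four parameters per
CNOT gate. Algorithm~\ref{Alg} summarizes the procedure.

Sharing work between the entries of a table goes back to Lupanov \cite{Lupanov}. The gain of
$\frac12\log B$ bits per parameter has a commutative analogue in coin weighing
\cite{ErdosRenyi,Lindstrom}, and the existence problem for $g$ resembles random subset sum
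\cite{Lueker}.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Circuit Construction}\label{Alg}
\KwData{Target $\sum_x\alpha_x\ket x\ket{\psi_x}$, fidelity $F$, architecture}
\KwResult{Single-qubit gates for a fixed gate sequence}
Request a multiplexer with $V(x)\ket0\approx\ket{\psi_x}$\;
\While{the requested multiplexers have at least $3\sigma$ controls}{
 Replace each by a product (\ref{EqWord}) and request its tables $g_j$ (Lemma~\ref{LemCover})\;}
Implement the remaining tables exactly (Lemma~\ref{LemBase})\;
At each level, select approximations whose errors largely cancel (Lemma~\ref{LemError})\;
Prepend a circuit for the amplitudes $\alpha_x$, with compensating phases\;
\end{algorithm}

\subsection{Elementary Blocks}
We first need a circuit in which almost all angles act independently. Optimal brick wall circuits
with this property have been found numerically for up to five qubits \cite{Wierichs}. We need a
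quantitative statement for a growing register, but only near the identity. Certifying independence
through Pauli strings in a Clifford circuit is an idea of Haferkamp et al.~\cite{Haferkamp}.

\begin{lemma}\label{LemChart}
Every architecture contains a connected register of $t$ qubits and a sequence of $(1+o(1))D/4$ CNOT
gates on it that realizes every $g\in G$ with $\norm{g-I}\le\omega_0$, where
$\omega_0=2^{-O(t^3)}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a short block.} Let $\kappa=\lfloor\sqrt{\log n}\rfloor$. The architecture contains a
path or a star on $\kappa$ vertices, since otherwise it would have at most $\kappa^\kappa<n$
vertices. Extend this subgraph to a connected register of $t$ qubits. Let
$j=\lceil10\log t\rceil$, so that $j^3=o(\kappa)$. We build a Clifford circuit in rounds, using sets
of $j$ qubits that we call reservoirs.

On a path $1,\dots,\kappa$, the reservoirs are the first $j$ and the last $j$ qubits. A round applies
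CZ to the pairs $(i,i+1)$ for which $j\le i\le\kappa-j$ and $i$ has the parity of the round number.
This layer is one time step, and it is followed by Hadamard gates on all $\kappa$ qubits. On a star,
the reservoir consists of the centre and $j-1$ leaves. A round applies CZ between the centre and each
remaining leaf in turn, and each of these gates is a time step. In both cases the round ends with an
independent uniformly random Clifford unitary on each reservoir.

Call the CZ gates just listed \emph{main gates}. Use enough rounds that their number $m$ lies in
$[t^4,2t^4]$. Each round has $\Omega(\kappa)$ main gates and $O(j^3)$ other CNOT gates. For each main
gate, mark the operators $X$ and $Y$ on both of its qubits, at the start of its time step. We claim
that, for some choice of the random unitaries, every marked operator propagates to a Pauli string of
weight at least two at the start of every later time step.

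A string that is nontrivial on a reservoir is mapped there to a uniformly random nontrivial string.
This has weight at most two with probability at most $9j^2/(4^j-1)\le2^{-j}$. There are $4m$ marked
operators and at most $2m$ random unitaries, and $8m^22^{-j}<1$. We can thus fix a choice for which
this never happens. Main gates touch only one qubit of each reservoir. Hence a string that is
nontrivial on a reservoir at the end of a round keeps weight at least two from then on.

It remains to follow a marked operator until it reaches a reservoir. Its own CZ gate makes it
nontrivial on both qubits. On the star, the other main gates of that round leave these two factors
unchanged, and one of them is on the centre. On the path, an operator marked on the left qubit of
$(i,i+1)$ acquires the rightmost factor $Z_{i+1}$, which the Hadamard gate turns into $X_{i+1}$. The
next layer maps this factor to $X_{i+1}Z_{i+2}$, and so on. The two rightmost factors stay nontrivial
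until the string reaches a reservoir. The other direction is symmetric, and the claim follows.

If two marked operators exposed the same string up to sign, the earlier one would propagate to the
later one, which has weight one. The circuit therefore exposes $4m$ distinct nontrivial Pauli strings
$Q_1,\dots,Q_{4m}$, up to signs. Append the inverse of the whole Clifford unitary, at cost $O(t^3)$.
The resulting block equals the identity and has $(1+o(1))m$ CNOT gates.

\emph{Step 2: independent blocks.} Give the traceless Hermitian matrices the inner product
$\langle H,H'\rangle=\tr(HH')/d$. Let $\Pi$ be an orthogonal projector on this space, of rank
$\xi D$ with $\xi\ge t^{-3}$, and consider the Gram matrix
\[
 M_{il}(U)=\langle U^\dagger Q_iU,\ \Pi(U^\dagger Q_lU)\rangle .
\]
For Haar-random $U$, Schur orthogonality gives $\E M=\xi I$. Each entry is $4/\sqrt d$-Lipschitz in
the Frobenius norm. The Laplacian of $G$ has spectral gap $d-1/d\ge1$ in this metric, so the
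Poincar\'e inequality yields
\begin{equation}\label{EqGram}
 \E\norm{M-\xi I}_F^2\le16(4m)^2/d .
\end{equation}
The averaged function is a balanced polynomial of degree at most $(4,4)$ in the entries of $U$ and
$\bar U$. The absolute values of its coefficients sum to $d^{O(1)}$.

We now use a theorem of Brand\~ao, Harrow and Horodecki \cite{BHH}. If $U$ consists of $r$
Haar-random two-qubit gates on randomly chosen neighbouring pairs of a line of $t$ qubits, then
$\E\,U^{\otimes4}\otimes\bar U^{\otimes4}$ is within $(1-c_0/t)^r$ of its Haar value in operator norm,
for an absolute constant $c_0>0$. Thus $r=O(t^2)$ gates give (\ref{EqGram}) with $17$ in place of
$16$. This bound is smaller than $(\xi/2)^2$. After routing, we obtain a unitary $U$ of cost
$O(t^3)=o(m)$ with $M(U)\ge I/(2t^3)$.

Conjugating the block by $U$ exposes the operators $U^\dagger Q_iU$. Append such conjugated blocks
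one by one, each time with $\Pi$ projecting onto the complement of the operators collected so far.
Stop when the rank of $\Pi$ falls below $D/t^3$. Each block multiplies the Gram determinant of the
collection by $\det M$. We end with $R$ unit vectors, where $D-D/t^3\le R\le D$, whose Gram
determinant is at least $(2t^3)^{-R}$. The cost is $(1+o(1))R/4$.

\emph{Step 3: completion.} Let $\zeta=2^{-t^3}$. From these $R$ vectors and the $D$ vectors $\zeta P$,
where $P$ is a nontrivial Pauli string, choose a basis with the largest absolute determinant. Suppose
that it contains $z$ vectors of the second kind. Its determinant is then at most $\zeta^z$. On the
other hand, an orthonormal basis of the complement of the $R$ vectors has, in Pauli coordinates, a
maximal minor of modulus at least $2^{-D/2}$, by the Cauchy--Binet formula. Adding the corresponding
vectors $\zeta P$ to the $R$ vectors gives a determinant of at least $(4t^3)^{-D/2}\zeta^{D-R}$.
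Consequently
\[
 z\le D-R+\frac{D\log(4t^3)}{2t^3}=O(Dt^{-3}\log t).
\]
Any Pauli string can be exposed by an identity circuit with $O(t^2)$ CNOT gates, so these $z$ strings
add only $o(D)$ gates.

Let $H_1,\dots,H_D$ be the chosen basis, rescaled to unit length and listed in circuit order. Each
$H_i$ has operator norm one. By maximality and Cramer's rule, every $\zeta P$ has coefficients of
modulus at most one in this basis. Every traceless Hermitian $H$ therefore equals
$\sum_i\theta_iH_i$ with $\sum_i\abs{\theta_i}\le J\norm H$, where $J=D^2/\zeta$. If
$J\norm H\le1/d$, the product (\ref{EqExposed}) is $e^{i(H+E(H))}$. Here $E$ is continuous, traceless
and Hermitian, and $\norm{E(H)}\le C_0J^2\norm H^2$ for an absolute constant $C_0\ge1$.

Put $r=1/(4dC_0J^2)$. For $\norm{H_0}\le r$, the map $H\mapsto H_0-E(H)$ sends the ball of radius
$2r$ into itself. By Brouwer's theorem it has a fixed point, which realizes $e^{iH_0}$. We may take
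$\omega_0=r/2$.
\end{proof}

This block can be multiplexed without controlling any of its gates. We use a telescoping product,
similar to those in the mass production theorems of Uhlig and Kretschmer \cite{Uhlig,Kretschmer}.
Define
\[
 \mathcal U=\{f^{-1}\Delta f:\ \Delta,f\in G,\ \Delta\text{ diagonal},\ \norm{f-I}\le\omega_0/2\},
 \qquad\omega=\omega_0/28 .
\]

\begin{lemma}\label{LemBase}
We have $\mu(\mathcal U)\ge\omega^D$. For $\sigma\le v\le n-t$, one sequence of $(1+o(1))2^vD/4$ CNOT
gates realizes every multiplexer with $v$ given controls and entries in $\mathcal U$.
\end{lemma}

\begin{proof}
A Haar-random element of $G$ has the law of $f^{-1}\Delta f$, with $f$ Haar-random and independent of
the diagonal matrix $\Delta$. The first claim thus follows from (\ref{EqBall}).

Number the control values $x=1,\dots,2^v$ and write $V(x)=f_x^{-1}\Delta_xf_x$. Set
$f_0=f_{2^v+1}=I$. For each $x$ in turn, apply $f_xf_{x-1}^{-1}$ unconditionally, and then apply
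$\Delta_x$ conditioned on the control value $x$. Finish with $f_{2^v+1}f_{2^v}^{-1}$. On the branch
$x$ the product telescopes to $f_x^{-1}\Delta_xf_x$. The $2^v+1$ unconditional gates are covered by
Lemma~\ref{LemChart}. Each conditional gate consists of $d$ phases and costs $O(dn^3)=o(D)$.
\end{proof}

\subsection{Parameter Reduction}
To show that the products (\ref{EqWord}) can meet all their targets, we bound the correlation between
$w_s(g)$ and $w_s(g')$. It will be expressed through characters.

An irreducible representation $\rho$ of $G$ has a highest weight $\lambda_1\ge\dots\ge\lambda_d=0$.
We call $\ell=\lambda_1$ its \emph{level} and write $\chi_\rho=\tr\rho/\dim\rho$. The distance of
$h\in G$ from the centre is measured by
\[
 \abs h=\max_{f\in G}\norm{hfh^{-1}f^{-1}-I}=\max_{f\in G}\norm{h-fhf^{-1}} .
\]

\begin{lemma}\label{LemChar}
For all $r>0$, $h\in G$ and irreducible $\rho$ of level $\ell$,
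\[
 \mu\{h':\abs{h'}\le r\}\le(300r)^D,\qquad
 \abs{\chi_\rho(h)}\le1-\frac{\min(\ell\abs h,1)^2}{40d^4}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume $r\le1/300$. If $\abs{h'}\le r$, averaging over $f$ shows that $h'$
is within $r$ of a scalar matrix. Its eigenphases are then all within $\pi r$ of one of them. Since
$\det h'=1$, it lies within $2\pi r$ of one of the $d$ central elements. By (\ref{EqBall}) the measure
is at most $d(40\pi r)^D\le(300r)^D$.

For the second bound, assume $\ell\ge1$ and let $\rho'$ be the derivative of $\rho$. The
representation occurs in a tensor power of order at most $d\ell$, so
$\norm{\rho'(A)}\le d\ell\norm A$. Its Casimir eigenvalue in the Frobenius metric is
$\sum_i(\lambda_i-\bar\lambda)^2+\sum_{i<l}(\lambda_i-\lambda_l)\ge\ell^2/2$, where $\bar\lambda$ is
the mean of the $\lambda_i$. Invariant quadratic forms on $\mathfrak{su}(d)$ are proportional, so
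\[
 \norm{\rho'(A)}_2^2\ge\frac{\ell^2\norm A_F^2}{2D}\ge\frac{\ell^2\norm A^2}{2d^2}.
\]
As $G$ is connected, there is an $f$ for which $hfh^{-1}f^{-1}$ has distance exactly
$u=\min(\abs h,1/(d\ell))$ from $I$. Its principal logarithm $A$ is traceless and satisfies
$u\le\norm A\le\pi u/2$. Then $\norm{\rho'(A)}\le\pi/2$, and hence
\[
 \norm{\rho(e^A)-I}_2^2\ge\frac4{\pi^2}\norm{\rho'(A)}_2^2\ge\frac{\ell^2u^2}{5d^2}.
\]
On the other hand,
\[
 \norm{\rho(e^A)-I}_2^2=\norm{\rho(h)\rho(f)-\rho(f)\rho(h)}_2^2
 \le4\min_{\abs z=1}\norm{\rho(h)-zI}_2^2=8\bigl(1-\abs{\chi_\rho(h)}\bigr).
\]
Since $\ell u\ge\min(\ell\abs h,1)/d$, the claim follows.
\end{proof}

The first step of the recursion must approximate states, and the later steps must approximate
unitaries. To treat both together, let $(Y,o,q)$ be either $(\mathbb{CP}^{d-1},\ket0,2d-2)$ or
$(G,I,D)$. In each case $G$ acts transitively on $Y$, and $q$ is the real dimension of $Y$.

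\begin{lemma}\label{LemCover}
Let $0<p\le\poly(n)$ and $S/\poly(n)\le B\le2S$, and suppose that
\begin{equation}\label{EqRate}
 qSp\le(1-\eta)\,DB\,(p+\log B).
\end{equation}
Let $A_1,\dots,A_S\subseteq Y$ each have invariant probability measure at least $2^{-pq/2}$. If the
$W_{s,j}$ are independent and Haar-random, then with probability at least $1-4^{-n}$ there is a
$g\in\mathcal U^B$ with $w_s(g)o\in A_s$ for every $s$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-p/2}$. Let $\varphi_s$ be the indicator function of $A_s$ divided by the measure of
$A_s$, regarded as a function on $G$ through $w\mapsto wo$. It is a probability density with
$\norm{\varphi_s}_{L^2}^2\le\delta^{-q}$. Let $g$ and $g'$ have independent entries, drawn from $\mu$
conditioned on $\mathcal U$, and define
\[
 Z=\E_g\prod_s\varphi_s(w_s(g)).
\]
For fixed $g$ the $w_s(g)$ are independent and Haar-random, so $\E_WZ=1$. A solution exists whenever
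$Z>0$. By Chebyshev's inequality it is enough to prove $\E_WZ^2\le1+4^{-n}$. Independence in $s$ gives
\[
 \E_WZ^2=\E_{g,g'}\prod_s\Psi_s,\qquad\Psi_s=\E_W\,\varphi_s(w_s(g))\,\varphi_s(w_s(g')).
\]

\emph{Character expansion.} Let $h_j=g_j^{-1}g_j'$. The matrix $W_{s,B}$ cancels in
$R=w_s(g)^{-1}w_s(g')$, so $w_s(g)$ is Haar-random and independent of $R$. Averaging over
$W_{s,B-1},\dots,W_{s,0}$ in this order, Schur's lemma gives $\E\rho(R)=\prod_j\chi_\rho(h_j)\,I$.
Decomposing $\varphi_s$ into its isotypic components $\varphi_{s,\rho}$ under right translation, we
obtain
\begin{equation}\label{EqPsi}
 \Psi_s=\sum_\rho\norm{\varphi_{s,\rho}}_{L^2}^2\prod_{j=1}^B\chi_\rho(h_j).
\end{equation}
In particular $\Psi_s\le\delta^{-q}$. The isotypic projections commute with left and right
translations, so each $\varphi_{s,\rho}$ is again a function on $Y$.

For an integer $\Lambda\ge1$, the functions on $Y$ of level below $\Lambda$ form a space of dimension
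at most $\Lambda^q$. For $Y=G$, there are at most $\Lambda^{d-1}$ such representations. By Weyl's
formula each has dimension at most $\Lambda^{d(d-1)/2}$, and it contributes the square of its
dimension. For $Y=\mathbb{CP}^{d-1}$, only the weights $(2l,l,\dots,l,0)$ occur. Those with $l\le l_0$
together span the polynomials of bidegree $(l_0,l_0)$, a space of dimension
$\binom{l_0+d-1}{d-1}^2\le(l_0+1)^q$.

An orthonormal basis $(e_i)$ of this invariant space has $\sum_i\abs{e_i}^2$ constant and equal to the
dimension. Jensen's inequality for the density $\varphi_s$ therefore gives
\begin{equation}\label{EqLow}
 \sum_{\text{level}(\rho)<\Lambda}\norm{\varphi_{s,\rho}}_{L^2}^2
 =\sum_i\abs{\int\bar e_i\varphi_s}^2\le\Lambda^q .
\end{equation}

\emph{Choice of the cutoff.} Let $m=\lceil B/n\rceil$, $b=2^{(\log n)^2}$ and $r_0=b/\sqrt B\le1$. Let
$r$ be the $m$-th largest of the numbers $\abs{h_j}$, which is almost surely positive, and set
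$\Lambda=\lceil r_0/r\rceil$. For a representation of level $\ell\ge\Lambda$, at least $m$ indices
satisfy $\ell\abs{h_j}\ge r_0$. Lemma~\ref{LemChar} bounds the modulus of its product in (\ref{EqPsi})
by
\[
 \exp\left(-\frac{mr_0^2}{40d^4}\right)\le\exp\left(-\frac{b^2}{40nd^4}\right)\le2^{-4n}\delta^q ,
\]
because $b$ exceeds every polynomial in $n$. Together with (\ref{EqLow}) and $\Psi_s\le\delta^{-q}$,
this shows that
\begin{equation}\label{EqPsiBound}
 \Psi_s\le(1+2^{-4n})\min(\Lambda,1/\delta)^q .
\end{equation}

\emph{Close pairs are rare.} If $\Lambda>2^i$ for an integer $i\ge0$, then at least $B-m$ indices
satisfy $\abs{h_j}\le r_02^{-i}$. The $h_j$ are independent and have density at most $\omega^{-D}$ with
respect to $\mu$. Lemma~\ref{LemChar} thus gives
\[
 \Pr(\Lambda>2^i)\le2^B\left(\frac{300\,r_0}{2^i\omega}\right)^{D(B-m)} .
\]
With $u_i=\min(2^{i+1},1/\delta)$, splitting into dyadic ranges yields
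\begin{equation}\label{EqDyadic}
 \E\min(\Lambda,1/\delta)^{qS}\le1+\sum_{i\ge0:\ 2^i<1/\delta}\Pr(\Lambda>2^i)\,u_i^{qS}.
\end{equation}
The inequality $qS\log u\le(1-\eta)DB\log(u\sqrt B)$ holds at $u=1$, and at $u=1/\delta$ it is
(\ref{EqRate}). Both sides are affine in $\log u$, so it holds at every $u_i$. Using
$2^{-i}\le2/u_i$ and $m\le2B/n$, the logarithm of each summand in (\ref{EqDyadic}) is at most
\[
 B+DB\log\frac{600\,b}{\omega}-\left(\eta-\frac2n\right)DB\log(u_i\sqrt B)\le-B .
\]
The last step holds because $\log(b/\omega)=O(\log^3n)$, whereas $\eta\log B=(1+o(1))n^{1/4}$. There
are only polynomially many summands. By (\ref{EqPsiBound}),
\[
 \E_WZ^2\le(1+2^{-4n})^S\bigl(1+\poly(n)2^{-B}\bigr)\le1+4^{-n}.\qedhere
\]
\end{proof}

\subsection{Error Accumulation}
The tables $g_j$ are themselves only approximated. The triangle inequality would multiply their error
by $B$, which is too much for the optimal constant. We reduce this factor to about $\sqrt B$ by
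choosing unbiased approximations, following the idea of Campbell and Hastings
\cite{Campbell,Hastings}. Randomness enters only the proof, and the final circuit is deterministic.

We say that a gate sequence has \emph{accuracy} $\beta$ on $v$ given controls if, for every table
$g:\{0,1\}^v\to G$, it realizes a multiplexer whose table $\tilde g$ satisfies
$\max_y\norm{\tilde g(y)-g(y)}\le\beta$.

\begin{lemma}\label{LemError}
Suppose that a sequence has accuracy $\beta\le\min(B^{-1/2},1/(20d))$ on $v\le n-t-\sigma$ controls.
For any $W_{s,j}\in G$ and any tables $g_1,\dots,g_B$, it realizes tables
$\tilde g_1,\dots,\tilde g_B$ such that
\[
 \norm{w_s(\tilde g(y))-w_s(g(y))}\le25\,dn\,\beta\sqrt B\qquad\text{for all }s,y .
\]
\end{lemma}

\begin{proof}
Fix $j$, and measure tables in the maximum of the operator norms of their entries. Every realizable
table within $3\beta$ of $g_j$ has the form $g_je^{A'}$, where $A'$ is a table with entries in
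$\mathfrak{su}(d)$ and $\norm{A'}\le5\beta$. These $A'$ form a compact set $\mathcal A$.

Let $\Phi$ be a real linear functional of norm one, and choose $A$ with $\norm A=\Phi(A)=2\beta$. Some
realizable table lies within $\beta$ of $g_je^A$. By (\ref{EqExp}), it gives an $A'\in\mathcal A$ with
$\norm{A'-A}\le2\beta$, and so $\Phi(A')\ge0$. No hyperplane strictly separates $0$ from $\mathcal A$,
so $0$ lies in its convex hull. Hence there is a random realizable table $\tilde g_j=g_je^{A'}$ with
$\E A'=0$. It satisfies
\[
 \norm{\tilde g_j-g_j}\le3\beta,\qquad\norm{\E\tilde g_j-g_j}\le\tfrac12(5\beta)^2\le13\beta^2 .
\]

Draw the $\tilde g_j$ independently and substitute them into $w_s(g(y))$ one at a time. Each increment
has norm at most $3\beta$, and its conditional mean has norm at most $13\beta^2$. The conditional means
contribute at most $13B\beta^2\le13\beta\sqrt B$ in total. The remainder is a martingale with
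increments of norm at most $6\beta$. By Azuma's inequality, the real or imaginary part of a given
matrix entry exceeds $6n\beta\sqrt B$ in modulus with probability at most $2e^{-n^2/2}$. There are at
most $2d^22^n$ such quantities, so for some outcome none of them does. The remainder then has norm at
most $12dn\beta\sqrt B$.
\end{proof}

\section{Results}
We can now establish (\ref{EqLaw}).

\begin{theorem}\label{ThmMain}
Fix $a>0$. Let $F=1-2^{-L}$ with $n^{-a}\le L\le n^a$, and let $K_*=2^{n-1}L/(n+L)$.
\begin{enumerate}
\item[(i)] On every connected architecture there is a sequence of at most $(1+o(1))K_*$ CNOT gates
that, with suitable single-qubit gates and no ancillas, prepares every $n$-qubit state with fidelity
at least $F$.
\item[(ii)] Fix $0<\epsilon<1$. The probability that a Haar-random state can be prepared with fidelity
at least $F$ by some ancilla-free circuit with at most $(1-\epsilon)K_*$ CNOT gates is at most
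$2^{-(\epsilon-o(1))2^nL}$. This holds for unrestricted connectivity.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)]
\emph{The gate sequence.} Use the register of Lemma~\ref{LemChart} as the target of all multiplexers.
Set $c=\lceil(\log n)^2\rceil$ and
\[
 v_i=n-t-i\sigma,\qquad p_i=L+i(\sigma+c).
\]
Choose $k$ with $2\sigma\le v_k<3\sigma$. Then $k=O(n^{1/4})$ and $k\sigma=n-o(n)$. Let $q_0=2d-2$ and
$q_i=D$ for $i\ge1$, and define
\begin{equation}\label{EqB}
 B_i=\left\lceil(1+4\eta)\,\frac{q_i}{D}\,\frac{p_i}{p_{i+1}}\,S\right\rceil,\qquad0\le i<k .
\end{equation}
These numbers lie between $S/\poly(n)$ and $2S$.

Let $\mathcal C_k$ be the sequence of Lemma~\ref{LemBase} on the last $v_k$ controls. For $i<k$, let
$\mathcal C_i$ consist of $B_i$ copies of $\mathcal C_{i+1}$, interleaved as in (\ref{EqWord}) with
$B_i+1$ general multiplexers on $\sigma$ further controls. Thus $\mathcal C_i$ has $v_i$ controls, and
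it does not depend on the target.

\emph{Correctness.} We show by downward induction that $\mathcal C_i$ has accuracy $2^{-p_i/2}$ for
$1\le i<k$. For $i=0$ we show that it realizes a table for which $V(x)\ket0$ is within trace distance
$2^{-p_0/2}$ of $\ket{\psi_x}$ for every $x$.

We apply Lemma~\ref{LemCover} with $q=q_i$, $B=B_i$ and $p=(1+\eta)p_i$. Since
$\log B_i\ge\sigma-O(\log n)$ and $p_{i+1}\ge\sigma$, we have
\[
 p+\log B_i\ge p_{i+1}-O(\log^2n)\ge(1-\eta)p_{i+1}.
\]
Condition (\ref{EqRate}) now follows from (\ref{EqB}) and $(1-\eta)^2(1+4\eta)\ge1+\eta$.

Fix a value $y$ of the $v_{i+1}$ inner controls. If $i\ge1$, let $A_s$ be the ball of radius
$14\cdot2^{-p/2}$ around the desired entry at $(s,y)$. If $i=0$, let it be the trace distance ball of
radius $2^{-p/2}$ around $\ket{\psi_{s,y}}$. These sets are large enough by (\ref{EqBall}) and
(\ref{EqCap}). There are at most $2^n$ values of $y$, and each fails with probability at most
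$4^{-n}$. One choice of the $W_{s,j}$ therefore works for all of them. We obtain tables $g_j$ with
entries in $\mathcal U$ such that every $w_s(g(y))o$ lies in its ball.

In both cases the radius is smaller than $2^{-p_i/2}$ by at least $2^{-p_i/2}/\poly(n)$. This follows
from $\eta p_i\ge n^{1/4}$ if $i\ge1$, and from $\eta L\ge n^{-a-1/2}$ if $i=0$. For $i=k-1$,
Lemma~\ref{LemBase} realizes the tables $g_j$ exactly, which starts the induction. For $i<k-1$, we
apply Lemma~\ref{LemError} with $\beta=2^{-p_{i+1}/2}$. As $B_i\le2S$, the additional error is at most
\[
 25\,dn\,\beta\sqrt{B_i}\le25\,dn\,2^{(1-c)/2}\,2^{-p_i/2}.
\]
The factor in front of $2^{-p_i/2}$ decays faster than any inverse polynomial. The error thus fits
within the margin, and the induction is complete.

We now have $\bra{\psi_x}V(x)\ket0=e^{i\vartheta_x}\sqrt{F_x}$ with $F_x\ge F$. Prepare
$\sum_x\alpha_xe^{-i\vartheta_x}\ket x$ exactly and apply the multiplexer. The overlap with $\ket\psi$
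is $\sum_x\alpha_x^2\sqrt{F_x}\ge\sqrt F$.

\emph{Gate count.} The number of copies of $\mathcal C_k$ is $T=\prod_{i<k}B_i$. The product of the
ratios in (\ref{EqB}) telescopes, and $k\eta=o(1)$, so
\[
 T\le(1+5\eta)^k\,\frac{2d-2}{D}\,\frac{p_0}{p_k}\,S^k\le(1+o(1))\,\frac{2d}{D}\,\frac{L}{n+L}\,S^k .
\]
Since $d\,S^k2^{v_k}=2^n$, these copies together cost
\[
 (1+o(1))\,T\,2^{v_k}\frac D4\le(1+o(1))\,2^{n-1}\frac L{n+L}.
\]
There are at most $2kT$ interleaved multiplexers, each of cost $S\poly(n)$. Their total cost is
negligible in comparison, because $2^{v_k}\ge S^2$. Finally, the amplitudes cost
$O(n2^n/d)=O(2^nn^{-a-3})$, whereas $K_*\ge2^{n-2}n^{-a-1}$.
\end{proof}

The lower bound follows the volume argument of Knill \cite{Knill}. To obtain the correct constant, we
round the angles without bias.

\begin{proof}[Proof of (ii)]
Let $K=\lfloor(1-\epsilon)K_*\rfloor$. There are at most $n^{2K}$ sequences of at most $K$ CNOT gates.
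By Section~\ref{SecParam}, each needs at most $\nu=4K+3n$ rotations $e^{-i\theta P/2}$, whose angles
matter only modulo $2\pi$. Put $\gamma=2^{-L/2}n^{-a-1}$ and take a grid of
$Q=\lceil\pi\sqrt\nu/\gamma\rceil$ angles with spacing $h=2\pi/Q$.

Round each angle independently to one of its two neighbouring grid points, preserving its mean. The
expectation of each rounded rotation is within $h^2/8$ of the original rotation. The original output
$\phi$ and the rounded output $\tilde\phi$ therefore satisfy
$\lVert\E\tilde\phi-\phi\rVert\le\nu h^2/8$. Both are unit vectors, so
\[
 \E\lVert\tilde\phi-\phi\rVert^2=2-2\operatorname{Re}\langle\phi,\E\tilde\phi\rangle
 \le\nu h^2/4\le\gamma^2 .
\]
Every output is thus within trace distance $\gamma$ of the output of a circuit with angles on the grid.

Since $\log Q\le\frac12(n+L)+O(\log n)$, the logarithm of the number of grid circuits is at most
\[
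 2K\log n+\nu\log Q\le(1-\epsilon+o(1))\,2^nL .
\]
A target that can be prepared with fidelity $F$ lies within $2^{-L/2}+\gamma$ of one of their outputs.
By (\ref{EqCap}), the probability of this for a given output is at most
\[
 \bigl(2^{-L/2}(1+n^{-a-1})\bigr)^{2(2^n-1)}\le2^{-(2^n-1)(1-3/n)L}.
\]
A union bound completes the proof.
\end{proof}

Solving (\ref{EqLaw}) for the fidelity gives the large-$n$ form of the optimal curve of fidelity
against CNOT count. The next statement follows by applying the two parts of Theorem~\ref{ThmMain} to
values of $L$ slightly below and slightly above the solution.

\begin{corollary}\label{Cor}
Let $F_K$ be the highest fidelity with which a Haar-random target can be prepared by at most $K$ CNOT
gates on a given connected architecture. Fix $\tau>0$. With probability tending to one,
\begin{align*}
 F_K&=1-4^{-\tau}+o(1)&&\text{for }K=\lfloor\tau2^n/n\rfloor,\\
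 1-F_K&=2^{-\left(\frac{2\tau}{1-2\tau}+o(1)\right)n}&&\text{for }K=\lfloor\tau2^n\rfloor\text{ and }\tau<\tfrac12 .
\end{align*}
The same formulas hold for the worst-case target, and they are attained by a gate sequence that does
not depend on the target.
\end{corollary}

For example, fidelity $0.99$ requires $(\log10+o(1))2^n/n\approx3.32\cdot2^n/n$ CNOT gates, and each
further factor of ten in the infidelity costs the same amount again. With $\frac14 2^n$ gates, which
is half of what parameter counting requires for exact preparation, the infidelity is already
$2^{-(1+o(1))n}$.

Part (ii) of the theorem applies to every method of choosing the sequence, including the agents of
Ref.~\cite{Rieckmann}. For Haar-random targets and large $n$, no such method saves more than a
vanishing fraction of the CNOT gates compared with the best fixed sequence. The same is true of
replacing a line of qubits by a fully connected device.

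\section{Conclusion}
We have determined the number of CNOT gates needed for ancilla-free approximate state preparation up
to a factor $1+o(1)$. The result covers fixed fidelities as well as exponentially small errors. It
shows that a parameterized circuit can asymptotically use all four angles per CNOT gate to their full
resolution of $(n+L)/2$ bits, on any connected architecture.

The statement is asymptotic and concerns noiseless gates. The lower-order terms in our construction
decay slowly, so it does not provide better circuits for the five-qubit devices of
Ref.~\cite{Rieckmann}, where adapting the sequence remains useful. The same applies to structured
targets, which can be far cheaper than random ones. We have also only proved that suitable angles
exist, without giving an efficient way to find them, and we have not optimized the depth. It remains
open whether the usual layered hardware-efficient circuits attain (\ref{EqLaw}), and how closely
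numerical optimization or learning can approach it.

\begin{thebibliography}{99}
\bibitem{Plesch} M. Plesch and \v{C}. Brukner, Quantum-state preparation with universal gate
decompositions, Phys. Rev. A \textbf{83}, 032302 (2011).
\bibitem{Kang} C.-G. Kang and H. Oh, Quantum circuit synthesis for unitaries via the quantum
multiplicative inverse eigenvalue problem, arXiv:2611.37362 (2026).
\bibitem{Ashhab} S. Ashhab, N. Yamamoto, F. Yoshihara and K. Semba, Numerical analysis of quantum
circuits for state preparation and unitary operator synthesis, arXiv:2204.13524 (2022).
\bibitem{Rindell} T. Rindell, B. Yenilen, N. Halonen, A. P\"onni, I. Tittonen and M. Raasakka,
Exploring the optimality of approximate state preparation quantum circuits with a genetic algorithm,
arXiv:2210.06411 (2022).
\bibitem{Rieckmann} T. R. Rieckmann, S. Scheel and A. D. K. Plato, Gate sequence optimization for
parameterized quantum circuits using reinforcement learning, arXiv:2511.08096 (2025).
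\bibitem{Knill} E. Knill, Approximation by quantum circuits, arXiv:quant-ph/9508006 (1995).
\bibitem{Rosenthal} G. Rosenthal, Efficient quantum state synthesis with one query,
arXiv:2306.01723 (2023).
\bibitem{Bergholm} V. Bergholm, J. J. Vartiainen, M. M\"ott\"onen and M. M. Salomaa, Quantum circuits
with uniformly controlled one-qubit gates, Phys. Rev. A \textbf{71}, 052330 (2005).
\bibitem{Barenco} A. Barenco et al., Elementary gates for quantum computation, Phys. Rev. A
\textbf{52}, 3457 (1995).
\bibitem{Aaronson} S. Aaronson and D. Gottesman, Improved simulation of stabilizer circuits,
Phys. Rev. A \textbf{70}, 052328 (2004).
\bibitem{Lupanov} O. B. Lupanov, On a method of circuit synthesis, Izv. VUZ Radiofizika \textbf{1},
120 (1958).
\bibitem{ErdosRenyi} P. Erd\H{o}s and A. R\'enyi, On two problems of information theory, Publ. Math.
Inst. Hungar. Acad. Sci. \textbf{8}, 229 (1963).
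\bibitem{Lindstrom} B. Lindstr\"om, On a combinatorial problem in number theory, Canad. Math. Bull.
\textbf{8}, 477 (1965).
\bibitem{Lueker} G. S. Lueker, Exponentially small bounds on the expected optimum of the partition
and subset sum problems, Random Struct. Algorithms \textbf{12}, 51 (1998).
\bibitem{Wierichs} D. Wierichs, K. Kottmann and N. Killoran, Unitary synthesis with optimal brick
wall circuits, arXiv:2511.16736 (2025).
\bibitem{Haferkamp} J. Haferkamp, P. Faist, N. B. T. Kothakonda, J. Eisert and N. Yunger Halpern,
Linear growth of quantum circuit complexity, Nat. Phys. \textbf{18}, 528 (2022).
\bibitem{BHH} F. G. S. L. Brand\~ao, A. W. Harrow and M. Horodecki, Local random quantum circuits are
approximate polynomial-designs, Commun. Math. Phys. \textbf{346}, 397 (2016).
\bibitem{Uhlig} D. Uhlig, On the synthesis of self-correcting schemes from functional elements with a
small number of reliable elements, Math. Notes \textbf{15}, 558 (1974).
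\bibitem{Kretschmer} W. Kretschmer, Quantum mass production theorems, arXiv:2212.14399.
\bibitem{Campbell} E. Campbell, Shorter gate sequences for quantum computing by mixing unitaries,
Phys. Rev. A \textbf{95}, 042306 (2017).
\bibitem{Hastings} M. B. Hastings, Turning gate synthesis errors into incoherent errors, Quantum Inf.
Comput. \textbf{17}, 488 (2017).
\end{thebibliography}
\end{document}
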